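# Sybil-proof search on a logarithmic budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a query incentive network, a root buys an answer that each agent holds with probability $1/n$, and must pay every agent on the path to the seller. Even with obedient agents this costs $\Theta(\log n)$. We show that $\Theta(\log n)$ still suffices when agents can create fake identities, for every branching factor $b>1$. The payment bound holds on every input, and honesty is optimal in every realization. Earlier mechanisms with this incentive guarantee need a budget polynomial in $n$. We determine the optimal budget up to a constant factor, and we resolve the worst-case cost problem of Chen, Wang, Yu and Zhang. We also obtain logarithmic budgets on all bounded-degree expanders.

## 1. Introduction

In the model of Kleinberg and Raghavan [KR], the network is a Galton–Watson tree. Its offspring generating function $\Psi$ has degree at most $d$, mean $b>1$ and extinction probability $\zeta$. Each non-root vertex is an agent, and is independently a *holder* of the answer with probability $p=1/n$. Every agent on the path along which the answer is retrieved must be paid at least 1. The *budget* of a mechanism is the most it ever pays.

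The difficulty is that an agent can pose as a chain of agents and be paid several times. A mechanism is *Nash sybil-proof* if this does not pay in expectation. It is *ex post sybil-proof* if this never pays, even for an agent who knows the whole network. Section 2 gives the definitions.

### Previous results

- Fixed-payment contracts achieve constant success probability at cost $O(\log n)$ when $b>2$, but need $n^{\Omega(1)}$ when $b<2$ [KR]. At success probability $1-\zeta-1/n$, polynomial costs appear for $b>2$ as well [AKKLV]. These contracts are Nash sybil-proof [CWYZ].
- Split contracts achieve constant success probability at cost $O(\log n)$ for every $b>1$ [CCVV], but are not sybil-proof.
- The direct referral mechanism [CWYZ] is Nash sybil-proof for every $b>1$. Its *expected* cost is $O(\log^2 n)$, but its budget is polynomial in $n$. Its authors ask whether this can be avoided. They also leave open attacks that attach different children to different fake identities.
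- The ex post sybil-proof mechanisms of [ZZZ, ZT] pay position $i$ on a path of length $L$ an amount $x(i,L)$. Every such mechanism satisfies $x(i,L)\ge x(i,L+1)+x(i+1,L+1)$ [ZZZ, Proposition 1]. Reaching depth $h$ therefore needs budget $2^{h-1}$, which is again $n^{\Omega(1)}$. Similar exponential factors occur on general graphs [IKSY, EREL].

To my knowledge, no sybil-proof mechanism with budget $n^{o(1)}$ was known for $b<2$, and no ex post one was known for any $b$.

### New results

Put $\rho=\Psi'(\zeta)<1$ and $\gamma=1/\log_2(1/\rho)$, with $\gamma=0$ if $\rho=0$. In Theorems 1 and 3, $n$ is sufficiently large, and constants depend only on $\Psi$ unless stated otherwise.

**Theorem 1 (optimal budget).** Let $b>1$ and $1/n\le\varepsilon\le(1-\zeta)/2$. The least budget of an ex post sybil-proof mechanism that retrieves an answer with probability at least $1-\zeta-\varepsilon$ is
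$$\Theta(\log n+\varepsilon^{-\gamma}).$$
The upper bound queries only to depth $O(\log n)$. The lower bound also covers randomized mechanisms.

The mechanism's incentives do not depend on the random model, and it is nearly optimal on each individual tree.

**Theorem 2 (all trees).** For every $B\ge1$ and every query depth, there is an ex post sybil-proof mechanism with budget $4dB^2$ and the following property. It retrieves an answer on every tree on which *some* deterministic ex post sybil-proof mechanism with budget $B$ and the same query depth does.

Under the solution concept of [CWYZ], the term $\varepsilon^{-\gamma}$ disappears.

**Theorem 3 (the problem of [CWYZ]).**

(a) Let $b>1$. There are $C,c>0$ such that, for $C\log n\le h\le n^c$, some Nash sybil-proof mechanism with budget $O(h)$ retrieves a nearest answer whenever one lies within depth $h$. In particular, the optimal budget for success probability $1-\zeta-1/n$ is $\Theta(\log n)$.

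(b) Let $1<b<2$. Suppose a Nash sybil-proof mechanism uses the shortest-path selection rule of [CWYZ], has payments of the form $x(i,L)$, and succeeds with probability at least a fixed $\sigma>0$. Then its budget is $\Omega_\sigma(n^\alpha)$, where $\alpha=\log\frac1{b-1}\big/\log\frac b{b-1}$.

Finally, we leave trees. A *$(d,m)$-bottleneck* in a graph is a cut of at most $d$ edges with more than $m$ vertices on each side.

**Theorem 4 (general networks).** For all positive integers $d,m,h$, there is a mechanism with budget $O_{d,m}(h)$ that is ex post sybil-proof on every finite graph of maximum degree at most $d$. It retrieves a nearest answer whenever one lies within distance $h$ and the graph has no $(d,m)$-bottleneck. On graphs with a bottleneck it may pay some agents without retrieving.

A graph with edge expansion $\eta$ has no $(d,\lceil d/\eta\rceil)$-bottleneck. So on every bounded-degree expander with $N$ vertices, a single adversarially placed answer can be bought with certainty on budget $O(\log N)$. This is optimal, since the answer may be at distance $\Omega(\log N)$.

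### The idea

An agent without the answer can forge path length, but cannot forge branches that lead to other answers. Such branches cut the winning path into short pieces. We pay the exponential price of sybil-proofness separately on each piece, so the prices add instead of multiplying.

Three ingredients are borrowed. Halving a fee for each extra identity appears in [IKSY, ZZZ]. Paying the holder what it could have forged appears in [BDOZ, CWYZ]. The observation that fake identities sit behind few real edges underlies SybilGuard [YKGF].

## 2. Model

The query travels to an announced depth $H$. An honest holder reports that it has the answer and stops. An honest non-holder, called a *relay*, forwards the query and passes back all reports.

The root thus sees the *answer tree* $T$. This is the union of the paths to the holders of depth at most $H$ that have no holder above them. Vertices carry no names. Siblings are ordered only to break ties, and the order may be random.

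A mechanism maps $T$ either to no purchase and no payments, or to a root–leaf path and a payment of at least 1 to each agent on it. Nobody else is paid. The budget must hold on every input, honest or not.

An agent $v$ may deviate as follows.

- A relay may replace itself by any tree of identities whose top is attached to its parent. It attaches each child to at most one identity, and it may suppress any reports. The result is trimmed to an answer tree.
- A holder may replace itself by any answer tree, and is credited with all payments made in that tree.

A mechanism is **ex post sybil-proof** if no deviation increases the deviator's total payment, on any network with at most $d$ children per vertex. For randomized mechanisms we average over the mechanism's coins.

**Nash sybil-proofness** is the weaker notion of [CWYZ]. The agent builds its identities knowing only its depth and whether it is a holder. It attaches all its children to one identity. It may suppress reports after seeing them, and it maximizes its expected payment.

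## 3. The fork mechanism

Fix integers $h,m_0\ge1$ and $m\ge0$. Define
$$\mu(s)=m_0+\max(m-s,0),\qquad D(s)=s+\mu(s),\qquad A(i)=(d-1)\sum_{j=i}^{h-1}2^{\mu(j)}.$$
Then $\mu$ is nonincreasing, and $D(s)\le D(s+k)\le D(s)+k$ for $k\ge0$.

An agent of $T$ is a *fork* if it has at least two children in $T$, and *unary* if it has one. The root, the forks and the leaves are the *key* vertices. A *run* is a downward path between consecutive key vertices, including both ends.

A run from depth $s$ to depth $t$ is *allowed* if $t\le D(s)$. Its *fee* is then $2^{D(s)-t}\ge1$. A root–leaf path is *admissible* if it has length at most $h$ and all its runs are allowed.

**Selection.** If no path is admissible, buy nothing. Otherwise start at the root. At each key vertex, follow the shortest outgoing run that lies on an admissible path, breaking ties by sibling order.

**Payment.** Each agent on the selected path receives the fee of every run of that path containing it. In addition:

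- a fork at depth $i$ with $K$ children receives the bonus $(\min(K,d)-2)\,2^{\mu(i)}$;
- the holder, at depth $L$, receives the bonus $A(L)$.

**Proposition 5.** The fork mechanism is ex post sybil-proof. Its budget is at most $A(0)\le(d-1)2^{m_0}(h+2^{m+1})$.

*Proof.* We repeatedly use
$$(k+1)2^{-k}\le1\qquad(k=0,1,2,\dots).\tag{1}$$
By (1), a run starting at depth $s$ pays at most $2^{\mu(s)}$ in total. Together with the bonus of its top vertex, it pays at most $(d-1)2^{\mu(s)}$. Different runs start at different depths. Hence, for $i\le L$,
$$\text{the runs starting at depth}\ge i\text{ and the bonuses at depth}\ge i\text{ together pay at most }A(i).\tag{2}$$
Taking $i=0$ gives the budget.

Now let an agent $v$ at depth $i$ deviate, turning $T$ into $T'$. We may assume that the path $P'$ selected in $T'$ contains an identity of $v$, since otherwise $v$ earns nothing. Then $v\in T$, and every vertex outside the subtree of $v$ has the same depth and number of children in both trees.

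*Step 1: $P'$ collapses to an admissible path of $T$.* If $v$ is a holder, let $Q$ be the path of $T$ ending at $v$. Otherwise let $Q$ end at the same holder as $P'$, and let $k+1$ be the number of identities of $v$ on $P'$.

A relay's deviation creates no new key vertex among its real descendants. If the relay is unary in $T$, all its identities in $T'$ are unary.

Call the run containing the edge into $v$, or into its top identity, the *entering run*. It starts at the same vertex in both trees. It ends no later in $T$ than in $T'$. This is clear if $v$ is key, and it follows from the preceding paragraph if $v$ is unary. So the entering run is allowed in $T$. Earlier runs are unchanged.

Suppose $v$ is a relay, and consider a run of $Q$ from depth $s\ge i$ to depth $t$. The part of $P'$ from depth $s+k$ to depth $t+k$ has no interior key vertex, so it lies within one allowed run. Thus $t+k\le D(s+k)\le D(s)+k$, and the run of $Q$ is allowed.

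*Step 2: $v$ is selected when honest.* By Step 1, some path $P$ is selected in $T$. Suppose $v\notin P$. Then $P$ is admissible in $T'$, with the same runs.

Consider a competing child at a key vertex of $P$. By Step 1, if it lies on an admissible path in $T'$, it also does in $T$, and its run is no shorter in $T'$. So $P$ is selected in $T'$ too, a contradiction.

*Step 3: $v$ does not gain.* Let the entering run start at depth $s$.

Suppose $v$ is unary and its run in $T$ ends at depth $t$. All $k+1$ identities lie in one run of $P'$, which ends at depth at least $t+k$. They earn at most $(k+1)2^{D(s)-t-k}\le2^{D(s)-t}$, the honest payment.

Otherwise $v$ is key, and its honest fee for the entering run is $2^{D(s)-i}$. If the entering run of $P'$ contains $a+1$ identities, it ends at depth at least $i+a$. By (1), it pays them at most the honest fee.

If $v$ is a holder, its remaining earnings are at most $A(i)$ by (2). That is its honest bonus.

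Finally, let $v$ be a fork with $K\le d$ children. Let $q$ of its identities on $P'$ be forks, with $K_1,\dots,K_q$ children. If $q=0$, it earns nothing beyond the entering run, so assume $q\ge1$.

Each branch leaving $P'$ at one of these forks contains a real child of $v$. These children are distinct from one another and from the child on $P'$. Therefore $\sum_j(K_j-1)\le K-1$. The $q$ bonuses and the $q-1$ runs between these forks pay at most
$$\Big(\sum_j(K_j-2)+q-1\Big)2^{\mu(i)}\le(K-2)2^{\mu(i)},$$
which is the honest bonus.

It remains to bound the run that starts at the last of these forks. Say it contains $a'+1$ identities, so it starts at depth $i+k-a'$. Let the run of $Q$ leaving $v$ end at depth $t$. Our run ends at depth at least $t+k$, so it pays $v$ at most
$$(a'+1)\,2^{D(i+k-a')-t-k}\le(a'+1)\,2^{D(i)-t-a'}\le2^{D(i)-t}.$$
Since $Q$ is admissible, the run selected at $v$ in $T$ ends at depth at most $t$. Its fee is therefore at least $2^{D(i)-t}$. ∎

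The degree bound was used only for $v$ itself. So honesty is a best response to any fixed reports of the other agents, honest or not.

## 4. Long runs are expensive

The next lemma applies the doubling argument of [IKSY, ZZZ] inside a single run.

**Lemma 6.** Let $T$ be an honest answer tree containing a chain of $k\ge1$ consecutive unary agents. An ex post sybil-proof mechanism with budget $B$ selects a path through this chain with probability at most $B2^{1-k}$.

*Proof.* For $1\le j\le k$, let $T_j$ be $T$ with the chain shortened to $j$ agents. Let $y_j$ be the least expected payment to one of these agents in $T_j$. For $j<k$, any of them can turn $T_j$ into $T_{j+1}$ by adding one identity, so $y_j\ge2y_{j+1}$. Also $y_1\le B$, and $y_k$ is at least the probability in question. ∎

**Proof of Theorem 2.** A path selected by a deterministic mechanism with budget $B$ has length at most $B$. By Lemma 6, its runs have length at most $\log_2B+2$. It is therefore admissible for the fork mechanism with $m=0$, $m_0=\lfloor\log_2B\rfloor+2$ and $h=\lfloor B\rfloor$. That mechanism has budget at most $A(0)=(d-1)2^{m_0}h\le4dB^2$. ∎

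## 5. Proof of Theorem 1

Let $\phi_s$ be the probability that no holder lies at distance $1,\dots,s$ below a given vertex. Then $\phi_0=1$ and $\phi_{s+1}=F(\phi_s)$, where $F(x)=\Psi((1-p)x)$. The nearest holder below the vertex is at distance $s$ with probability
$$\lambda_s=\phi_{s-1}-\phi_s\le b^s/n.$$
Let $\ell$ maximize $\lambda_\ell$. The next lemma is essentially in [CWYZ]. We include a short proof.

**Lemma 7.** There are constants $c,C>0$ and $0<\theta<1$ such that:

1. $\lambda_{s+1}/\lambda_s$ is nonincreasing and at most $b$, and $\lambda_2/\lambda_1\ge(b+1)/2$;
2. $\lambda_\ell\ge c$ and $\ell=\Theta(\log n)$;
3. $\lambda_{u+j}\le C\theta^j\lambda_u$ for $u\ge\ell$ and $j\ge0$, and $\lambda_{\ell-j}\le C\theta^j\lambda_\ell$ for $0\le j<\ell$.

*Proof.* The ratio $\lambda_{s+1}/\lambda_s$ is the slope of the convex function $F$ across $[\phi_s,\phi_{s-1}]$. The first slope tends to $b$ as $n\to\infty$. This gives part 1.

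Since $F\le\Psi$ and $F(1)<1$, the sequence $\phi_s$ decreases to a limit $\phi\le\zeta$. It either jumps over the middle third of $[\zeta,1]$ or lands in it. On that interval $x-\Psi(x)$ is bounded below by a positive constant. Either way, $\lambda_\ell\ge c$.

Put $J=\lceil2/c\rceil$. Unimodality and $\sum_s\lambda_s\le1$ give $\lambda_{\ell\pm J}\le\lambda_\ell/2$ whenever the index is positive. By part 1, the sequence then at least halves in every $J$ steps away from $\ell$. This gives part 3.

Finally, $c\le\lambda_\ell\le b^\ell/n$ and $\Omega(1/n)\le\lambda_1\le C\theta^{\ell-1}$ give $\ell=\Theta(\log n)$. ∎

### Upper bound

Condition on survival. The vertices with infinitely many descendants form the *skeleton*. It is a Galton–Watson tree with generating function
$$f(x)=\frac{\Psi(\zeta+(1-\zeta)x)-\zeta}{1-\zeta}$$
[AN, §I.12]. Thus $f(0)=0$ and $f'(0)=\rho$. Fix $m_0\ge1$ with $\delta:=\rho^{m_0}\le1/8$.

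For a skeleton agent $u$, let $x(u)$ be the first skeleton vertex at or below $u$ with at least two skeleton children. No vertex is 0-good. Call $u$ *$(j+1)$-good* if both of the following hold:

- the path from $u$ to $x(u)$ has at most $m_0$ vertices;
- $x(u)$ is a holder, or one of its first two skeleton children is $j$-good.

The probability $q_j$ of being $j$-good satisfies
$$q_{j+1}=(1-\delta)\big(1-(1-p)(1-q_j)^2\big).$$
So $q_j$ is nondecreasing, $q_1\ge7p/8$, and $q_{j+1}\ge\frac{21}{16}q_j$ while $q_j\le1/2$. Hence $q_J\ge1/2$ for some $J=O(\log n)$.

Suppose $\rho>0$. The probability that no skeleton vertex at depth $m+1$ is $J$-good is at most $z_{m+1}$, where $z_0=1/2$ and $z_{k+1}=f(z_k)$. We have $f(z)\le\rho z+(1-\rho)z^2$. It follows that $z_{k+1}\le\frac{1+\rho}2z_k$, and then that
$$z_k\le\rho^k\prod_{j<k}(1+z_j/\rho)\le C\rho^k.$$
Take the least $m\ge0$ with $C\rho^{m+1}\le\varepsilon/2$. Then $2^m=O(\varepsilon^{-\gamma})$ and $m=O(\log n)$.

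If $\rho=0$, take $m=0$. Here $1-q_J=(1-p)^{2^J-1}\le\varepsilon/2$ for a suitable $J=O(\log n)$.

In both cases put $h=m+Jm_0=O(\log n)$.

We next choose $H$. An infinite subtree almost surely contains a holder. So, unconditionally, the expected number of skeleton vertices at depth at most $h$ with no holder within distance $r\ge\ell$ below them is at most
$$\sum_{i\le h}b^i\sum_{s>r}\lambda_s=O(b^h\theta^{r-\ell}).$$
This is at most $\varepsilon/2$ for some $r=O(\log n)$. Put $H=h+r$.

With probability at least $1-\zeta-\varepsilon$, there is no such vertex, and there is a $J$-good vertex at depth $m+1$. Goodness gives a path to a holder of depth at most $h$, through skeleton branch points $x_1,x_2,\dots$. The first has depth at most $m+m_0$, and consecutive ones are at most $m_0$ apart.

Cut this path at its first holder. Every $x_j$ strictly above the cut has two children whose subtrees contain holders within depth $H$, so it is a fork of $T$. Thus every run of the path either ends by depth $m+m_0$ or has length at most $m_0$. The path is admissible. By Proposition 5, the budget is $O(h+2^m)=O(\log n+\varepsilon^{-\gamma})$.

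### Lower bound

A mechanism with budget $B$ retrieves only from depth at most $B$. Therefore $\sum_{s\le B}b^s/n\ge(1-\zeta)/2$, and $B=\Omega(\log n)$. This argument does not use incentives. It settles the case $\rho=0$, so assume $\rho>0$.

The difference $\zeta-\phi$ is the probability that the network is finite and contains a holder. The expected number of agents, counted on the event of extinction, is $\zeta\sum_{s\ge1}\rho^s$. Hence $\zeta-\phi=O(1/n)$, and
$$\rho_n:=(1-p)\Psi'((1-p)\phi)\ge\rho-O(1/n).$$

Let $k=\lceil\log_2B\rceil+2$. Consider the event that there is a path $v_0,\dots,v_{k+1}$ from the root with the following property. For each $i\le k$, the vertex $v_{i+1}$ is a non-holder, and it is the only child of $v_i$ whose subtree contains a holder. By the branching property, this event has probability $\rho_n^{k+1}(1-\phi)$.

On this event, every root–leaf path of $T$ passes through the unary agents $v_1,\dots,v_k$. By Lemma 6, the mechanism then succeeds with probability at most $1/2$. Consequently
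$$1-\zeta-\varepsilon\le(1-\phi)\big(1-\tfrac12\rho_n^{k+1}\big),$$
so $\rho_n^{k+1}=O(\varepsilon+1/n)=O(\varepsilon)$.

If $B\ge n^\gamma$, then $B\ge\varepsilon^{-\gamma}$. Otherwise $k=O(\log n)$, and $\rho_n^{k+1}=\Omega(\rho^k)=\Omega(B^{-1/\gamma})$. In both cases $B=\Omega(\varepsilon^{-\gamma})$. ∎

## 6. Proof of Theorem 3

Take $H=h$. The shortest-path rule of [CWYZ] selects a nearest holder, breaking ties uniformly at each vertex. We realize it by random sibling orders. Write $L$ for the depth of the selected holder.

As in [CWYZ], the network lies symmetrically inside the $d$-ary tree. Fix one of the $d^i$ potential agents $v$ at depth $i<h$. For $u\ge1$, consider the event that $v$ is reached, is a relay, and would be selected if the nearest answer reported through it had depth $i+u$. Let $g(u)$ be $d^i$ times its probability.

These events decrease with $u$ and are independent of everything below $v$. By symmetry,
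$$\lambda_u\,g(u)=\lambda_{i+u}\quad\text{if }i+u\le h,\qquad g(u)=0\quad\text{otherwise.}\tag{3}$$
Below, we scale all of $v$'s selection probabilities and expected payments by $d^i$.

### Part (a)

Let $h\ge2\ell$. For a large constant $C_1$, put
$$\beta_i=C_1\big(1+h\,\theta^{\min(i,\ell)/4}\big).$$
A relay at depth $i$ on the selected path receives 1. It also receives the bonus $\beta_i$ if at least one of the following holds:

- it is the parent of the selected holder;
- it is a fork and $L\le\ell$.

The holder receives $a_L=\sum_{j=L}^h(1+\beta_j)$.

The payments at depths at least $i$ never total more than $a_i$. So the budget is at most $a_1=O(h+h^2\theta^{\ell/4})$. This is $O(h)$ for $h\le n^c$, because $\ell=\Omega(\log n)$. The same bound shows that a holder cannot gain, since no deviation improves its chance of selection.

Let the relay $v$ insert $k$ extra identities between its parent and its children. We may assume $k\le h$. Only the identity carrying the children can earn a bonus.

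Compare the deviation with honesty in the same realization. If the deviator is selected, the honest agent is selected. If the deviator earns a bonus, the honest agent earns one at least as large. So $k=0$ gains nothing, and for $k\ge1$ the expected gain is at most
$$kW-\beta_i\Delta.\tag{4}$$
Here $W=\sum_s\lambda_sg(s+k)$ bounds the deviator's selection probability. The term $\Delta$ is the probability that honesty earns a bonus and the deviation does not.

Put $u^*=\max(i+1,\ell)$ and $M=\lambda_{u^*}$.

*Claim 1: $\Delta=\Omega(M)$.*

If $i+1\ge\ell$, the deviator can earn a bonus only as the holder's parent. By (3) and Lemma 7,
$$\Delta\ge\lambda_1\big(g(1)-g(2)\big)\ge\lambda_{i+1}-\frac{\lambda_1}{\lambda_2}\lambda_{i+2}\ge\frac{b-1}{b+1}M.$$

Otherwise put $s=\ell-i\ge2$, and fix $K\ge2$ in the support of the offspring law. Consider the event that $v$ has $K$ children, that its nearest holder through the first child is at distance $s$, and that its nearest holder through each other child is at distance $\ell+1$. This event has probability $\Omega(\lambda_{s-1}\lambda_\ell^{K-1})=\Omega(\lambda_s)$.

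On this event $v$ is a fork, since $i+\ell+1\le h$. If selected, it earns the bonus with $L=\ell$. The deviator earns no bonus, because its answers are deeper than $\ell$ and none of its children is a holder. Thus $\Delta=\Omega(\lambda_sg(s))=\Omega(M)$.

*Claim 2: $kW=O\big(M(1+h\theta^{r/4})\big)$, where $r=\min(i,\ell)$.*

Put $j=\min(k,\lfloor r/2\rfloor)$. Then $W\le\sum_s\lambda_sg(s+j)$, and term $s$ is at most $\lambda_sg(s)\le\lambda_{i+s}$. By Lemma 7, $\lambda_u\le CM\theta^{|u-u^*|}$ for all $u>i$.

If $s+j\le\ell$, then $\lambda_s\le\lambda_{s+j}$, so term $s$ is also at most $\lambda_{i+s+j}$. These terms sum to at most
$$CM\sum_{y\in\mathbb Z}\theta^{\max(|y|,|y+j|)}=O(M\theta^{j/2}).$$
If $s+j>\ell$, then $i+s-u^*\ge r-j\ge j$, and these terms sum to $O(M\theta^j)$. Finally, $k\theta^{j/2}=O(1+h\theta^{r/4})$. This proves the claim.

By the two claims, (4) is negative once $C_1$ is large enough.

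The success probability is $1-\phi-\sum_{s>h}\lambda_s\ge1-\zeta-O(\theta^{h-\ell})$. It is at least $1-\zeta-1/n$ for some $h=O(\log n)$. The matching bound $\Omega(\log n)$ was proved in Section 5. ∎

### Part (b)

Let $B$ be the budget. The honest payoff of a relay at depth $i$ is $U_i=\sum_{L=i+1}^h\lambda_Lx(i,L)$.

By (3) and Lemma 7, $\lambda_{u-1}g(u)\ge\lambda_{i+u}/b$ for $2\le u\le h-i$. Since one extra identity must not pay,
$$U_i\ge\frac1b\sum_{L=i+2}^h\lambda_L\big(x(i,L)+x(i+1,L)\big)\ge\frac{U_i-B\lambda_{i+1}+U_{i+1}}b.$$
Thus $U_{i+1}\le(b-1)U_i+B\lambda_{i+1}$. With $U_1\le B$, this gives
$$U_j=O\big(B((b-1)^j+b^j/n)\big)\qquad(j\le h).$$

Take $j=\lfloor\log n/\log\frac b{b-1}\rfloor$. Both $(b-1)^j$ and $b^j/n$ are $O(n^{-\alpha})$. The mechanism retrieves from depth greater than $j$ with probability at least $\sigma-O(b^j/n)\ge\sigma/2$. So $j<h$ and $U_j\ge\sigma/2$. Hence $B=\Omega(\sigma n^\alpha)$. ∎

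## 7. Proof of Theorem 4

The root now learns a reported graph with marked holders. An agent $v$ may replace itself by any finite graph $S$ of identities. It attaches each of its real edges to one identity or drops it. It may mark identities as holders only if it is a holder.

The mechanism first deletes all agents of degree greater than $d$. This turns one deviation into another, so we may assume that all degrees are at most $d$.

### The mechanism

A *route* is a simple path of length at most $h$ from the root to a holder, with no earlier holder. We identify it with its set of agents. A *cell* is a set of non-holder agents with at most $d$ edges leaving it. A route $Q$ is *linked* if no cell $X$ has both $|Q\cap X|>m$ and $|Q\setminus X|>m$. It is *short* if $|Q|\le2m$, and *long* otherwise.

Put $\kappa=5md^3$. For a relay $v$ on a linked route $Q$, define
$$c(Q,v)=\max\{|Q\cap X|:X\text{ a cell},\ v\in X,\ |Q\cap X|\le m\},$$
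$$w(Q,v)=\begin{cases}h\kappa^{3m-|Q|}&\text{if }Q\text{ is short},\\ \kappa^{m-c(Q,v)}&\text{if }Q\text{ is long}.\end{cases}$$
Since $\{v\}$ is a cell, $1\le c(Q,v)\le m$.

For edges $e,f$ at $v$, let $M(v,e,f)$ be the maximum of $w(Q,v)$ over linked routes that enter $v$ by $e$ and leave by $f$. It is zero if there is no such route.

Put $R(L)=d^2h\kappa^{3m}$ for $L\le2m$, and $R(L)=d^2\kappa^m$ otherwise. This function is nonincreasing.

Every vertex numbers its edges. Choose a shortest route $P$, breaking ties lexicographically by the numbers of its outgoing edges. If there is no route, do nothing. Otherwise let $L=|P|$ and proceed as follows.

- Pay each relay $v\in P$ the amount $\sum_{e,f}M(v,e,f)$.
- Pay the holder $\sum_{j=L}^hR(j)$.
- Retrieve the answer if all these payments are at least 1.

If $L>2m$, every route is long. So in all cases a relay receives at most $R(L)$. The budget is therefore at most
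$$\sum_{j=1}^hR(j)\le(2m+1)d^2\kappa^{3m}h.$$
If the graph has no $(d,m)$-bottleneck, then $P$ is linked. Each relay then receives at least $w(P,v)\ge1$, and the answer is retrieved.

### Incentives

Let $v$ deviate, turning $G$ into $G'$. A route $Q'$ of $G'$ that meets $S$ *collapses* to a route $Q$ of $G$ through $v$, with $|Q|\le|Q'|$. If $v$ is a holder, stop at the first identity. If $v$ is a relay, replace everything from the first identity to the last by $v$. In particular, if $G$ has no route, neither has $G'$.

*Agents off $P$.* If $v\notin P$, then $P$ survives in $G'$. A route $Q'$ meeting $S$ is no shorter than $P$. If the two have equal length, they diverge before $S$, and they compare exactly as $P$ and $Q$ do. So $P$ is still chosen, and $v$ earns nothing.

*The holder on $P$.* Let $P'$ be the route chosen in $G'$, of length $L'$. The holder's identities occupy positions at least $L$ on $P'$. They earn at most
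$$(L'-L)R(L')+\sum_{j=L'}^hR(j)\le\sum_{j=L}^hR(j).$$

*A relay $v$ on $P$.* Its earnings are a sum over triples $(s,e',f')$ with $s\in S\cap P'$. Each nonzero term equals $w(Q',s)$ for some linked route $Q'$ of $G'$. Fix one such $Q'$ for each term. Let $Q$ be its collapse, and put $j=|Q'\cap S|$.

A cell $X$ of $G$ gives a cell $X'$ of $G'$, by replacing $v$ with $S$ if $v\in X$. We have $|Q'\cap X'|\ge|Q\cap X|$ and $|Q'\setminus X'|\ge|Q\setminus X|$. Hence $Q$ is linked. There are two types of term.

- *Type I: $Q$ is short and $Q'$ is long.* Then $w(Q',s)\le\kappa^{m-1}\le w(Q,v)/(h\kappa)$.
- *Type II: both are short or both are long.* Then $j\le2m$ and $w(Q',s)\le\kappa^{1-j}w(Q,v)$.

For two short routes, the Type II bounds follow from $2m\ge|Q'|\ge|Q|+j-1$. For two long routes, let $X$ attain $c(Q,v)$. Then $|Q'\setminus X'|\ge|Q\setminus X|>m$. Since $Q'$ is linked, $|Q'\cap X'|\le m$. Therefore
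$$m\ge c(Q',s)\ge|Q'\cap X'|\ge c(Q,v)+j-1,$$
which gives both bounds.

Charge each term to the pair $(e,f)$ by which $Q$ enters and leaves $v$. It suffices to show that the total charged to $(e,f)$ is at most $M=M(v,e,f)$, computed in $G$.

Suppose $e$ and $f$ are attached to the same identity $s$. Since $Q'$ is simple, it meets $S$ only at $s$. So only the triple $(s,e,f)$ can be charged to this pair, and it contributes at most $M$.

Otherwise every term charged to the pair has $j\ge2$. There are at most $hd^2$ terms of Type I, and together they contribute at most $d^2M/\kappa$.

In a term of Type II, $s$ is within distance $2m-1$, inside $S$, of an identity carrying a real edge. There are at most $d$ such identities. Since $P'$ is a shortest route, at most $4m$ of its vertices are that close to any one of them. So there are at most $4md^3$ terms of Type II, each at most $M/\kappa$.

The total charge is at most $(d^2+4md^3)M/\kappa\le M$. ∎

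If payments without retrieval are forbidden, they can be cancelled. This only lowers the payoffs of deviations. The mechanism therefore stays ex post sybil-proof on every instance where it retrieves, and on every graph without a $(d,m)$-bottleneck.

## 8. Scope

**Unforgeable reports.** As in [CWYZ], only holders can report answers, and each real edge carries one identity at each end. The tree mechanisms also rely on the first assumption for reports that are not selected. An implementation would have to authenticate those reports, for example by proofs of knowledge bound to the path.

**Query depth.** The fork mechanism queries beyond the nearest answer, and this cannot be avoided. Consider a deterministic ex post sybil-proof mechanism with budget $B$. By Lemma 6, its last run has length at most $r=\log_2B+2$. That run starts at the root or at a fork. A first-moment bound over its starting vertex shows that the success probability is
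$$O\big(b^r/n+Hb^{H+r}/n^2\big).$$
So constant success on a polylogarithmic budget requires $H\ge(2-o(1))\log_bn$.

**Collusion.** Chen et al. also note that colluders can exploit their large payments. Our budgets hold on every input, so no coalition can push the root's bill above them.

Exact ex post collusion-proofness, however, is impossible for any finite-budget mechanism that would buy a lone answer from the root's child. Take the shortest single chain from which the mechanism never buys. Its last two agents earn nothing, and they gain by posing as one holder. See [ZZZ, ZT] for related impossibility results.

## References

- [AKKLV] E. Arcaute, A. Kirsch, R. Kumar, D. Liben-Nowell, S. Vassilvitskii. On threshold behavior in query incentive networks. EC 2007.
- [AN] K. Athreya, P. Ney. *Branching Processes*. Springer, 1972.
- [BDOZ] M. Babaioff, S. Dobzinski, S. Oren, A. Zohar. On Bitcoin and red balloons. EC 2012. arXiv:1111.2626.
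- [CCVV] M. Cebrian, L. Coviello, A. Vattani, P. Voulgaris. Finding red balloons with split contracts: robustness to individuals' selfishness. STOC 2012.
- [CWYZ] W. Chen, Y. Wang, D. Yu, L. Zhang. Sybil-proof mechanisms in query incentive networks. EC 2013. arXiv:1304.7432.
- [EREL] O. Ersoy, Z. Ren, Z. Erkin, R. Lagendijk. Transaction propagation on permissionless blockchains: incentive and routing mechanisms. arXiv:1712.07564.
- [IKSY] A. Iwasaki, D. Kempe, M. Salek, M. Yokoo. False-name-proof mechanisms for hiring a team. arXiv:1106.2378.
- [KR] J. Kleinberg, P. Raghavan. Query incentive networks. FOCS 2005.
- [YKGF] H. Yu, M. Kaminsky, P. Gibbons, A. Flaxman. SybilGuard: defending against sybil attacks via social networks. SIGCOMM 2006.
- [ZT] Y. Zhang, P. Tang. Collusion-proof and Sybil-proof reward mechanisms for query incentive networks. AAAI 2023. arXiv:2302.06061.
- [ZZZ] Y. Zhang, X. Zhang, D. Zhao. Sybil-proof answer querying mechanism. IJCAI 2020. arXiv:2005.13224.
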